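\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Av}{\mathbb E}

\begin{document}

\title[$L(\frac12,\chi)$ in short intervals and progressions]{The Mean Value of $L(\tfrac12,\chi)$ in Short Intervals and Progressions of the Hyperelliptic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

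\begin{abstract}
Andrade and Keating evaluated the sum of $L(\frac12,\chi_D)$ over all monic square-free $D\in\F_q[x]$ of degree $2g+1$. We show that their formula already holds on very small parts of this ensemble. Restrict $D$ to a short interval, a residue class to an arbitrary modulus, or an intersection of the two, containing $H$ polynomials. For every odd $q$ the error term is $O((H|D|)^{1/4+\eps})$, which gives an asymptotic formula for $H\ge |D|^{1/3+\eps}$. In mean square the error is $O(H^{1/2}|D|^{\eps})$, and the exponent $\frac12$ is optimal. If $q$ and its characteristic are large in terms of $\eps$, this square-root bound holds for every individual interval and class.
\end{abstract}

\maketitle

\section{Introduction}

A mean value theorem for a family of $L$-functions can be strengthened by lowering its error term, or by shrinking the set over which one averages. For quadratic Dirichlet $L$-functions most effort has gone into the first of these. Jutila \cite{J} evaluated $\sum_{0<d\le X}L(\frac12,\chi_d)$ with an error $O(X^{3/4+\eps})$. Goldfeld and Hoffstein \cite{GH} lowered the exponent to $19/32$, and Young \cite{Y} obtained $1/2$ for a smoothed sum.

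Let $\mathcal H_{2g+1,q}$ be the set of monic square-free polynomials of degree $2g+1$ over $\F_q$. Write $|f|=q^{\deg f}$, $X=q^{2g+1}$ and $\zeta_q(s)=(1-q^{1-s})^{-1}$. For fixed $q\equiv1\pmod 4$, Andrade and Keating \cite{AK} proved that
\begin{multline}\label{eq:AK}
\sum_{D\in\mathcal H_{2g+1,q}}L(\tfrac12,\chi_D)\\
=\frac{C(1)}{2\zeta_q(2)}X\left\{\log_qX+1+\frac4{\log q}\frac{C'}{C}(1)\right\}+O\big(X^{\frac34+\frac12\log_q2}\big),
\end{multline}
where, with $P$ running over monic irreducible polynomials,
$$C(s)=\prod_P\left(1-\frac1{(|P|+1)|P|^s}\right).$$
Florea \cite{F} found a secondary term of size $X^{1/3}\log X$. Jung \cite{Ju} completed that term, which depends on $g$ modulo $3$, and treated all odd $q$. The remaining error is $O(X^{1/4+\eps})$.

These results average over about $X$ discriminants. We strengthen \eqref{eq:AK} in the second way. For every odd $q$, the formula persists in each interval or residue class with $X^{1/3+\eps}$ elements, and in almost all of those with $X^\eps$ elements. When the fixed field $\F_q$ is large enough, it persists in each interval with $X^{\eps}$ elements. If the characteristic is also large, the same is true of each residue class.

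\section{Statement of Results}

Let $q$ be a power of an odd prime $p$, and put $n=2g+1$ and $X=q^n$. Let $Q$ be monic, let $0\le h\le n-\deg Q$, and let $A$ be monic of degree $n$ and coprime to $Q$. We call
$$I=I(A,Q,h)=\{A+QB:\ \deg B<h\}$$
a \emph{progression}. It consists of $H=q^h$ monic polynomials of degree $n$. It is a short interval if $Q=1$, and a full residue class if $h=n-\deg Q$. With $\chi_D(f)=(\frac Df)$, put
$$C_I(s)=\prod_{P\nmid Q}\left(1-\frac1{(|P|+1)|P|^s}\right)\prod_{P\mid Q}\frac{1+\chi_A(P)|P|^{-s/2}}{1-|P|^{-2}},$$
and define
\begin{align*}
S(I)&=\sum_{D\in I\cap\mathcal H_{2g+1,q}}L(\tfrac12,\chi_D),\\
M(I)&=\frac{C_I(1)}{2\zeta_q(2)}H\left\{\log_qX+1+\frac4{\log q}\frac{C_I'}{C_I}(1)\right\},\\
\Delta(I)&=S(I)-M(I).
\end{align*}
For a short interval, $M(I)$ is $H/X$ times the main term of \eqref{eq:AK}. We write $\Av$ for the average over $A$, with $n$, $Q$ and $h$ fixed.

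\begin{thm}\label{thm:1}
For every odd $q$ and every progression $I$,
$$\Delta(I)\ll_{q,\eps}(HX)^{1/4+\eps}.$$
\end{thm}

\begin{thm}\label{thm:2}
For every odd $q$ and all $Q$ and $h$,
\begin{equation}\label{eq:var}
\Av|\Delta(I)|^2\ll_\eps HX^{\eps},
\end{equation}
with a constant independent of $q$. If $q$ is fixed, $Q=1$, $1\le h\le n/4$ and $g$ is large, then $\Av|\Delta(I)|^2\gg_q H$.
\end{thm}

\begin{thm}\label{thm:3}
Let $\nu=\min\big(\sum_{P^2\mid Q}\deg P,\ n/p\big)$. For every odd $q$ and every progression $I$,
\begin{equation}\label{eq:big1}
\Delta(I)\ll 2^{31g}q^{(\nu+3)/2}H^{\frac12+\frac1{2p}}.
\end{equation}
If no exponent in the factorization of $Q$ is divisible by $p$, then also
\begin{equation}\label{eq:big2}
\Delta(I)\ll 2^{31g}q^{3/2}H^{3/4}.
\end{equation}
Both constants are absolute. In particular, if $p\ge2/\eps$ and $q\ge2^{31/\eps}$, then for all $A$, $Q$ and $h$,
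\begin{equation}\label{eq:sqrt}
\Delta(I)\ll_q H^{1/2}X^{\eps}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:1}
Fix an odd $q$ and $0<\theta\le1$. As $g\to\infty$,
$$S(I)\sim\frac{C_I(1)}{2\zeta_q(2)}H\log_qX$$
uniformly over progressions with $H\ge X^\theta$, in each of the following cases:
\begin{enumerate}
\item $\theta>1/3$;
\item $q\ge2^{64/\theta}$ and $p\ge4/\theta$;
\item $q\ge2^{64/\theta}$ and no exponent in $Q$ is divisible by $p$.
\end{enumerate}
The last case includes all short intervals and all square-free moduli.
\end{cor}

By Theorem \ref{thm:2}, the exponent $\frac12$ in \eqref{eq:sqrt} cannot be lowered. One would like \eqref{eq:sqrt} for every odd $q$ and every $\eps>0$. In that generality we prove it only in mean square. For the whole ensemble, $H=X$, our bounds are weaker than those of \cite{F,Ju}: the gain here is in the size of the family.

Hoffstein and Rosen \cite{HR} obtained first moments over all discriminants of a given degree from metaplectic Eisenstein series. Keating and Rudnick \cite{KR} studied the number of square-free polynomials in intervals and residue classes. We know of no earlier asymptotic formula for $S(I)$ with $H<X^{1/2}$. The exponent $\frac13$ in Corollary \ref{cor:1} corresponds to the level of distribution $\frac23$ found by Selberg and by Hooley \cite{Ho} for the divisor function.

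Theorem \ref{thm:3} is closest to the work of Sawin on factorization functions in short intervals \cite{S1} and in progressions to square-free moduli \cite{S2}. From \cite{S1} we take the use of vanishing cycles, which goes back to Katz's appendix to \cite{HK}, and the use of the logarithmic derivative to bound a singular locus. The loss $H^{1/(2p)}$ appears there too. The central value is not a factorization function, and our modulus is arbitrary. We handle both points with a local triviality lemma, modelled on the finite determinacy arguments of singularity theory. We then identify the main term from the mean square \eqref{eq:var}, without computing the cohomology.

Theorems \ref{thm:1} and \ref{thm:2} rest on the extension of $L(\frac12,\chi_D)$ to arbitrary discriminants used in \cite{Z,GH}. We combine it with a sieve and with Poisson summation for a ternary quadratic form.

\section{Preliminaries on Characters and Quadratic $L$-Functions}

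\subsection{Notation}
Let $\M_k$ be the set of monic polynomials of degree $k$. The letters $a,c,l$ denote monic polynomials. We write $\mu$ and $\Phi$ for the M\"obius and Euler functions, and $\tau$ for the number of monic divisors. The bound $\tau(f)\ll_\eps|f|^\eps$ holds uniformly in $q$, because $\tau(f)\le2^{\deg f}$ settles all but finitely many $q$. In Sections 3--6 all implied constants depend only on $\eps$.

For $\alpha\in\F_q((1/x))$, let $e(\alpha)$ be a fixed nontrivial additive character of $\F_q$ evaluated at the coefficient of $1/x$. Let $\|\alpha\|$ be the absolute value of the fractional part of $\alpha$. Then
\begin{equation}\label{eq:orth}
\sum_{\deg B<h}e(\alpha B)=\begin{cases}q^h,&\|\alpha\|<q^{-h},\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Ray classes and character sums}
Put $m=n-h-\deg Q$. Following Hayes \cite{Ha}, classify the monic polynomials $f$ coprime to $Q$ by the pair
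$$f\bmod Q,\qquad x^{\deg f}f(1/x)\bmod x^{m+1}.$$
The classes form a group $\mathrm{Cl}$ of order $q^m\Phi(Q)\gg X^{1-\eps}/H$, in which an element has at most $\tau(Q)$ square roots. The progressions are the sets of polynomials of degree $n$ in the various classes. A class contains at most $\max(1,q^jH/X)$ polynomials of degree $j$.

\begin{lem}\label{lem:lind}
Let $\psi$ be completely multiplicative with $|\psi|\le1$. Suppose that $\sum_{f\ \mathrm{monic}}\psi(f)u^{\deg f}=\prod_{i\le N}(1-\alpha_iu)$ with $|\alpha_i|\le\sqrt q$. Then $\sum_{f\in\M_k}\psi(f)\ll q^{k/2+\eps N}$.
\end{lem}

\begin{proof}
We may assume $k\le N$. The bound $2^Nq^{k/2}$ suffices unless $q<2^{1/\eps}$, so we may fix $q$. The Euler product gives $|\sum_i\alpha_i^j|\le\min(q^j,Nq^{j/2})$. By dominated convergence, the logarithm of the product is $o(N)$ uniformly on $|u|=q^{-(1+\eps)/2}$. Now apply Cauchy's estimate.
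\end{proof}

By Weil's theorem \cite{W}, the lemma applies to the nontrivial characters of $\mathrm{Cl}$, with $N<n$. It also applies to $\chi_D$ for nonconstant square-free $D$, with $N<\deg D$. For $D\in\mathcal H_{2g+1,q}$, the series $\mathcal L(u,\chi_D)=\sum\chi_D(f)u^{\deg f}$ is the numerator of the zeta function of $y^2=D(x)$. Hence $\mathcal L(z/\sqrt q,\chi_D)$ is a palindromic polynomial of degree $2g$ in $z$, with value $L(\frac12,\chi_D)$ at $z=1$.

\subsection{The central value for arbitrary discriminants}
Put
$$\rho_f(D)=\#\{b\bmod f:\ b^2\equiv D\},\quad \gamma_c=\sum_{f\mid c}\mu(c/f)\rho_f,\quad \Gamma_k=\sum_{c\in\M_k}\gamma_c .$$
The function $\gamma_c(D)$ is multiplicative in $c$, and equals $\chi_D(c)$ for square-free $c$. Detecting the congruence by additive characters gives
\begin{equation}\label{eq:gauss}
\gamma_c(D)=\frac1{|c|}\sum_{\substack{r\bmod c\\(r,c)=1}}\Big(\sum_{b\bmod c}e(rb^2/c)\Big)e(-rD/c),
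\end{equation}
and the inner Gauss sum has absolute value $|c|^{1/2}$.

Suppose that $D=D_0P^{2j}$ with $P^2\nmid D_0$, and write $\chi=\chi_{D_0}(P)$. Then
\begin{equation}\label{eq:local}
\sum_{i\ge0}\gamma_{P^i}(D)u^i=\frac{1-u^2}{1-\chi u}\,\Pi_{P,j}(u),
\end{equation}
where
$$\Pi_{P,j}(u)=\sum_{i=0}^j(|P|u^2)^i-\chi u\sum_{i=0}^{j-1}(|P|u^2)^i.$$
Indeed, for $j=0$ the left side is $1+\chi u$ if $P\nmid D$, and $1-u^2$ otherwise. The general case follows by induction from $\rho_P(P^2D)=1$ and $\rho_{P^{i+2}}(P^2D)=|P|\rho_{P^i}(D)$.

For $g\ge0$ and $D\in\M_{2g+1}$ we define
\begin{equation}\label{eq:E}
E(D)=\sum_{k=0}^g(g+1-k)q^{-k/2}\Gamma_k(D).
\end{equation}

\begin{lem}\label{lem:E}
If $D=D_0b^2$ with $D_0$ monic and square-free, then
$$E(D)=L(\tfrac12,\chi_{D_0})\prod_{P^j\|b}\Pi_{P,j}(|P|^{-1/2})\ll|D|^\eps.$$
\end{lem}

\begin{proof}
By \eqref{eq:local}, $\sum_k\Gamma_k(D)q^{-k/2}z^k=(1-z^2)\Lambda(z)$, where
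$$\Lambda(z)=\mathcal L(z/\sqrt q,\chi_{D_0})\prod_{P^j\|b}\Pi_{P,j}(z^{\deg P}|P|^{-1/2})$$
is palindromic of degree $2g$. So $\Lambda(1)$ is the coefficient of $z^g$ in $\frac{1+z}{1-z}\Lambda(z)$, and that coefficient is \eqref{eq:E}. The bound follows from Lemma \ref{lem:lind} and $|\Pi_{P,j}(|P|^{-1/2})|\le2j+1$.
\end{proof}

Let $\eta(a,l)$ be the multiplicative function of two variables with
$$\eta(P,1)=-2,\qquad\eta(P,P)=\eta(P^2,1)=1,$$
which vanishes at all other pairs $(P^i,P^j)\ne(1,1)$. It is supported on square-free $l\mid a$, and $|\eta(a,l)|\le\tau(a)$.

\begin{lem}\label{lem:sieve}
For monic $D$ of odd degree,
$$\mu^2(D)L(\tfrac12,\chi_D)=\sum_{a^2D_1=D}\ \sum_{l\mid a}\frac{\eta(a,l)}{\sqrt{|l|}}\chi_{D_1}(l)E(D_1).$$
\end{lem}

\begin{proof}
Write $D=D_0b^2$ as before, so that $a$ runs over the divisors of $b$. The value $\chi_{D_1}(P)$ is $\chi=\chi_{D_0}(P)$ if $P\nmid b/a$, and is $0$ otherwise. By Lemma \ref{lem:E}, the right side is $L(\frac12,\chi_{D_0})$ times the product, over $P^j\|b$, of the coefficient of $y^j$ in
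$$(1-y)^2\sum_{i\ge0}\Pi_{P,i}(|P|^{-1/2})y^i+\chi|P|^{-1/2}y.$$
The sum over $i$ is $(1-\chi|P|^{-1/2}y)/(1-y)^2$, so this series equals $1$.
\end{proof}

\section{Setting Up the Problem}

Let $1\le Y\le H^{1/2}$. For $|a|\le Y$ with $(a,Q)=1$, the set $I_a=\{D:a^2D\in I\}$ is a progression of degree $n-2\deg a$, modulus $Q$ and size $H/|a|^2$. The map $I\mapsto I_a$ is a translation of $\mathrm{Cl}$, and it preserves the signs $\chi_A(P)$ for $P\mid Q$. From now on, sums over $a$ are restricted to $(a,Q)=1$, and $l$ is square-free and coprime to $Q$. Lemmas \ref{lem:E} and \ref{lem:sieve} give
\begin{equation}\label{eq:split}
S(I)=\sum_{|a|\le Y}\sum_{l\mid a}\frac{\eta(a,l)}{\sqrt{|l|}}\sum_{D\in I_a}\chi_D(l)E(D)+O\big(X^\eps T(I,Y)\big),
\end{equation}
where $T(I,Y)$ counts the pairs $(a,D)$ with $a^2D\in I$ and $|a|>Y$.

For a periodic function $F$ on $\F_q[x]$, let $\langle F\rangle$ be its mean over the residue class $A\bmod Q$. The quantities that we have to estimate are
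$$\delta_k(I,l)=q^{-k/2}\Big(\sum_{D\in I}\chi_D(l)\Gamma_k(D)-H\big\langle\chi_D(l)\Gamma_k(D)\big\rangle\Big),\qquad0\le k\le g.$$
We first dispose of the large values of $a$.

\begin{lem}\label{lem:tail}
We have
$$T(I,Y)\ll X^\eps(H/Y+X^{1/3})\qquad\text{and}\qquad\Av T(I,Y)^2\ll X^\eps H^2/Y^2.$$
\end{lem}

\begin{proof}
Let $T_j$ count the pairs with $\deg a=j$. Fixing $a$ gives $T_j\le q^j+Hq^{-j}$. Fixing $D$ leaves at most $\tau(Q)$ classes for $a$, so $T_j\le\tau(Q)(Xq^{-2j}+Hq^{-j})$. The first bound follows. For the second, Parseval's identity on $\mathrm{Cl}$ gives
$$\Av T_j^2=\frac1{|\mathrm{Cl}|^2}\sum_\psi\Big|\sum_{a\in\M_j}\psi^2(a)\sum_{D\in\M_{n-2j}}\psi(D)\Big|^2.$$
The trivial character contributes $O(X^\eps H^2q^{-2j})$. For any other $\psi$ the double sum is $O(X^{1/2+\eps})$ by Lemma \ref{lem:lind}. These characters contribute $O(X^\eps H)$ in all, and $H\le H^2/Y^2$.
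\end{proof}

\section{The Main Term}

In this section we show that the means $\langle\cdot\rangle$ add up to $M(I)$.

\begin{prop}\label{prop:main}
For $1\le Y\le H^{1/2}$,
$$\Delta(I)\ll X^\eps\Big(\sum_{|a|\le Y}\sum_{l\mid a}\sum_{k\le g-\deg a}\frac{|\delta_k(I_a,l)|}{\sqrt{|l|}}+\frac HY+T(I,Y)\Big).$$
\end{prop}

Write $z_P=z^{\deg P}$, and put
\begin{equation}\label{eq:R}
R(z)=\prod_{P\mid Q}\Big(1+\frac{\chi_A(P)z_P}{\sqrt{|P|}}\Big)\prod_{P\nmid Q}\Big(1-\frac{2z_P}{|P|^2}+\frac{z_P^2}{|P|^3}\Big).
\end{equation}

\begin{lem}\label{lem:R}
We have $M(I)=H\big((g+1)R(1)-R'(1)\big)$.
\end{lem}

\begin{proof}
The factor at $P\nmid Q$ equals
$$\Big(1-\frac1{|P|^2}\Big)\Big(1-\frac{z_P^2}{|P|(|P|+1)}\Big)+\frac{(1-z_P)^2}{|P|^2}.$$
So, with $z=q^{(1-s)/2}$, the functions $R(z)$ and $C_I(s)/\zeta_q(2)$ agree to first order at $s=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
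The mean of $\rho_f$ over all residues is $1$, so the mean of $\gamma_{P^i}$ is $0$ for $i\ge1$. By \eqref{eq:local} and the Chinese remainder theorem, $\sum_k\langle\chi_D(l)\Gamma_k(D)\rangle q^{-k/2}z^k$ is the polynomial
$$R_l(z)=\prod_{P\mid Q}\Big(1+\frac{\chi_A(P)z_P}{\sqrt{|P|}}\Big)\prod_{P\mid l}\Big(1-\frac1{|P|}\Big)\frac{z_P}{\sqrt{|P|}}.$$
Its coefficients satisfy $|r_k|\le\tau(Q)q^{-k/2}$. Put $g_a=g-\deg a$ and $H_a=H/|a|^2$. Apart from the terms $\delta_k(I_a,l)$, the innermost sum in \eqref{eq:split} is $H_a\sum_{k\le g_a}(g_a+1-k)r_k$.

We extend this sum to all $k$. Nothing changes unless $\deg Ql\ge g_a+2$. In that case $H_a\le q^{2g_a+1}/|Q|\le q^{g_a}|l|$, so the change is
$$\ll X^\eps H_aq^{-g_a/2}\le X^\eps(H_a|l|)^{1/2}.$$
The total effect on \eqref{eq:split} is $O(X^\eps H^{1/2})$. Next we extend the sum to all $a$, at a cost of $O(X^\eps H/Y)$. The result is $H((g+1)F(1)-F'(1))$, where
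$$F(z)=\sum_a\sum_{l\mid a}\frac{\eta(a,l)}{|a|^2\sqrt{|l|}}z^{\deg a}R_l(z).$$
The Euler factor of $F$ at $P\nmid Q$ is
$$1-\frac{2z_P}{|P|^2}+\Big(1-\frac1{|P|}\Big)\frac{z_P^2}{|P|^3}+\frac{z_P^2}{|P|^4}.$$
Thus $F=R$, and Lemma \ref{lem:R} finishes the proof.
\end{proof}

\section{Estimating the Remainder in Mean Square}

\begin{prop}\label{prop:var}
For $0\le k\le g$ we have $\Av|\delta_k(I,l)|^2\ll H|l|(X|l|)^\eps$. Consequently \eqref{eq:var} holds.
\end{prop}

\begin{proof}
If $P\nmid D$ then $\gamma_{P^i}(D)=0$ for $i\ge2$. So $\chi_D(l)\gamma_c(D)$ vanishes unless $c=c_1c_2$ with $c_1\mid l$ and $(c_2,l)=1$. In that case it equals $1_{(D,c_1)=1}\gamma_{c_2l/c_1}(D)$. The Fourier coefficient of $1_{(D,c_1)=1}$ at a fraction with exact denominator $c_0\mid c_1$ has absolute value at most $1/|c_0|$. By \eqref{eq:gauss}, $q^{-k/2}\chi_D(l)\Gamma_k(D)$ is therefore a sum, over $c_0\mid c_1\mid l$, of expressions
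$$\sum_{c_2}\sum_\alpha\beta(\alpha)e(\alpha D),\qquad|\beta(\alpha)|^2\le q^{-k}|c_3|^{-1}.$$
Here $c_2$ takes at most $q^k$ values, and $\alpha$ runs over the fractions modulo $\F_q[x]$ with exact denominator $c_3=c_0c_2l/c_1$.

Fix $c_0$ and $c_1$, so that all the $\alpha$ are distinct, and sum over $D\in I$ by \eqref{eq:orth}. The terms with $\|Q\alpha\|=0$ give $H$ times the mean. The contribution to $\delta_k(I,l)$ is thus
\begin{equation}\label{eq:freq}
H\sum_{0<\|Q\alpha\|<1/H}\beta(\alpha)e(\alpha A).
\end{equation}
Each $c_3$ supplies at most $|c_3|/H$ of these $\alpha$, so the sum of $|\beta(\alpha)|^2$ over them is at most $1/H$.

The difference of two of the $\alpha$ has a denominator of degree at most $2g+\deg l$. Hence the functions $e(\alpha A)$ are orthogonal on the $X|l|$ polynomials with $\deg(A-x^n)<n+\deg l$. The sum over this set of the squared modulus of \eqref{eq:freq} is at most $X|l|H$. The set contains the $X\Phi(Q)/|Q|\gg X^{1-\eps}$ values of $A$ over which we average. This proves the first assertion.

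For \eqref{eq:var}, take $Y=H^{1/2}$ in Proposition \ref{prop:main}. Minkowski's inequality and Lemma \ref{lem:tail} give
$$(\Av|\Delta(I)|^2)^{1/2}\ll X^\eps\sum_{|a|\le Y}\frac{H^{1/2}}{|a|}\ll X^{2\eps}H^{1/2}.\qedhere$$
\end{proof}

\section{Estimating the Remainder for a Single Progression}

In this section implied constants may depend on $q$. We write $F\lesssim G$ for $F\ll(X|l|)^\eps G$.

\begin{prop}\label{prop:point}
For $0\le k\le g$ we have $\delta_k(I,l)\lesssim|l|^{1/2}\big((X/H)^{1/2}+H^{1/2}\big)$.
\end{prop}

\subsection{A ternary quadratic form}
Let $V_j$ be the space of binary forms of degree $j$, identified with the polynomials of degree at most $j$. Let $V_j=0$ for $j<0$. Effective divisors on $\PP^1$ are written multiplicatively, and $|\fc|=q^{\deg\fc}$. For $D\in V_{2d}$ the numbers $\rho_\ff(D)$ and $\gamma_\ff(D)$ make sense for every effective divisor $\ff$, and \eqref{eq:local} holds at $P=\infty$ too. Put
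$$\lambda_k=\sum_{\deg\ff=k}\rho_\ff-q\sum_{\deg\ff=k-1}\rho_\ff,\qquad\text{so that}\qquad\sum_k\lambda_ku^k=\frac1{1-u}\sum_\ff\gamma_\ff u^{\deg\ff}.$$
Let $N_{k,d}(D)$ count the solutions of $b^2+ff^*=D$ with $(f,b,f^*)\in V_k\times V_d\times V_{2d-k}$. Put $\theta_{k,d}=N_{k,d}-N_{k-1,d}$.

\begin{lem}\label{lem:theta}
Let $0\le k\le d$ and $D\in V_{2d}$, and put $s(D)=\#\{b\in V_d:b^2=D\}$. Then
\begin{equation}\label{eq:theta}
\theta_{k,d}(D)=(q-1)q^{d+1-k}\big(\lambda_k(D)-q^ds(D)\big).
\end{equation}
We always have $\theta_{k,d}(D)\ll q^{2d-k+\eps d}$. If $D$ is not a constant multiple of a square, then $\theta_{k,d}(D)\ll q^{d-k/2+\eps d}$.
\end{lem}

\begin{proof}
A nonzero $f$ with divisor $\ff$ contributes $q^{d+1-k}\rho_\ff(D)$ to $N_{k,d}(D)$, and $f=0$ contributes $q^{2d-k+1}s(D)$. This gives \eqref{eq:theta}. For the first bound, fix $b$ and use the divisor bound when $b^2\ne D$. For the second, write $D=D_0b^2$ with $D_0$ a nonconstant square-free form. By \eqref{eq:local},
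$$\sum_k\lambda_k(D)u^k=\frac{(1+u)(1-qu^2)}{1-\chi_{D_0}(\infty)u}\,\mathcal L(u,\chi_{D_0})\prod_{P^j\|b}\Pi_{P,j}(u^{\deg P}).$$
Lemma \ref{lem:lind} now gives $\lambda_k(D)\ll q^{k/2+\eps d}$.
\end{proof}

\subsection{Poisson summation}
Let $V_j(\fc)$ be the space of sections of $\cO(j)$ on $\fc$, and let $F$ be a form with divisor $\fc$. For $v\in V_{\deg\fc-2}(\fc)$, let $e_\fc(v)$ be our additive character evaluated at the sum of the residues of $v\,dx/F$ on $\fc$. Then $e_\fc(v\tilde v)$ is a perfect pairing between $V_j(\fc)$ and $V_{\deg\fc-2-j}(\fc)$. For $-1\le j<\deg\fc$, the subspaces $V_j$ and $V_{\deg\fc-2-j}$ are each other's annihilators, by the residue theorem and a count of dimensions.

\begin{lem}\label{lem:poisson}
Let $0\le k\le d$, and put $\tilde d=\deg\fc-2-d$ and $\tilde k=\deg\fc-2-2d+k$. Suppose that $\tilde k\ge0$. Let $r\in V_{\deg\fc-2-2d}(\fc)$ be invertible, and let $G(r)=\sum_{b\in V_d(\fc)}e_\fc(rb^2)$. Then
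$$\sum_{D\in V_{2d}}\theta_{k,d}(D)e_\fc(rD)=\frac{q^{3d+3}G(r)}{|\fc|^2}\sum_{\tilde D\in V_{2\tilde d}}\theta_{\tilde k,\tilde d}(\tilde D)e_\fc(-\tilde D/r).$$
\end{lem}

\begin{proof}
The space $V_k\times V_d\times V_{2d-k}$ has $q^{3d+3}$ elements. Under the pairing $e_\fc(f\tilde f^*+2b\tilde b+f^*\tilde f)$, its annihilator consists of the triples $(\tilde f,\tilde b,\tilde f^*)\in V_{\tilde k}\times V_{\tilde d}\times V_{2\tilde d-\tilde k}$. Moreover
$$\sum_{f,b,f^*\bmod\fc}e_\fc\big(r(b^2+ff^*)+f\tilde f^*+2b\tilde b+f^*\tilde f\big)=|\fc|\,G(r)\,e_\fc\big(-(\tilde b^2+\tilde f\tilde f^*)/r\big).$$
Poisson summation gives the stated formula with $N$ in place of $\theta$. The same holds with $k-1$ and $\tilde k-1$, and we subtract.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
Take $d=g+1$, so that $A\in V_{2d}$ has a simple zero at $\infty$. Then $I$ is the set of $D\in V_{2d}$ with $D\equiv A\bmod\fm$, where $\fm=Q\infty^{m+2}$ and $|\fm|=q^{2d+1}/H$. On this class $\lambda_k=\Gamma_k+\Gamma_{k-1}$, by \eqref{eq:local} at $\infty$.

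For $\fn\mid\fm$, let $c_\fn$ be the Ramanujan sum modulo $\fn$. Put $w_\fn(D)=c_\fn(D-A)\chi_D(l)$. Let $U_\fn$ be $\sum_{D\in V_{2d}}w_\fn(D)\lambda_k(D)$ minus $q^{2d+1}$ times the mean of $w_\fn\lambda_k$ over a full period. Then, with $\delta_{-1}=0$,
$$q^{k/2}\delta_k(I,l)+q^{(k-1)/2}\delta_{k-1}(I,l)=\frac1{|\fm|}\sum_{\fn\mid\fm}U_\fn.$$
Since $|\fm|\asymp X/H$ and $q^d\asymp X^{1/2}$, it suffices to prove that
\begin{equation}\label{eq:U}
U_\fn\lesssim q^{k/2}|\fc|^{1/2}(|\fn|+q^d),\qquad\text{where }\fc=\fn l.
\end{equation}

If $\deg\fc+k\le2d+1$, then $V_{2d}$ is equidistributed modulo $\fc\ff$ whenever $\deg\ff\le k$, and $U_\fn=0$. So assume $\tilde k\ge0$. Then
\begin{equation}\label{eq:qd}
q^d\le q^{k/2}|\fc|^{1/2}.
\end{equation}
We have $w_\fn(D)=\sum_r\hat w(r)e_\fc(rD)$, where only invertible $r$ occur. Since $\deg\fc>k$, the mean of $w_\fn\lambda_k$ vanishes. By \eqref{eq:theta} and Lemma \ref{lem:poisson},
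\begin{equation}\label{eq:dual}
U_\fn=q^d\sum_{b\in V_d}w_\fn(b^2)+\frac{q^{2d+2+k}}{(q-1)|\fc|^2}\sum_{\tilde D}\theta_{\tilde k,\tilde d}(\tilde D)K(\tilde D),
\end{equation}
where $K(\tilde D)=\sum_r\hat w(r)G(r)e_\fc(-\tilde D/r)$.

The sum $K$ factors over the primes of $\fc$. At $P\mid l$ the quadratic characters in $\hat w$ and $G$ cancel. This leaves a Ramanujan sum, of absolute value at most $|(\tilde D,P)|$. At $P^j\|\fn$ the factor has the absolute value of
$$|P|^{j/2}\sum_{\substack{r\bmod P^j\\P\nmid r}}\Big(\frac rP\Big)^j\psi(rA+\tilde D/r),$$
with $\psi$ a primitive additive character modulo $P^j$. For finite $P$ the coefficient $A$ is a unit, and this Sali\'e or Kloosterman sum is at most $2|P|^{j/2}$, by the classical evaluations (as in \cite[\S12.3]{IK}). For $P=\infty$, the substitution $r\mapsto r(1+P^{\lceil j/2\rceil}y)$ restricts the sum to $r^2A\equiv\tilde D\bmod P^{\lfloor j/2\rfloor}$. This congruence has at most $2q$ invertible solutions, so the sum is $O(q^{j/2})$. Altogether,
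$$K(\tilde D)\lesssim|\fn|\,|(\tilde D,l)|.$$

The average of $|(\tilde D,l)|$ over nonzero forms is $O(\tau(l))$, and so is its average over nonzero constant multiples of squares. As $0\le\tilde k\le\tilde d$, Lemma \ref{lem:theta} gives
$$\sum_{\tilde D\ne0}|\theta_{\tilde k,\tilde d}(\tilde D)|\,|(\tilde D,l)|\lesssim q^{3\tilde d-\tilde k/2}\asymp|\fc|^{5/2}q^{-2d-k/2}.$$
So the nonzero $\tilde D$ contribute $\lesssim q^{k/2}|\fc|^{1/2}|\fn|$ to \eqref{eq:dual}. Next, $\theta_{\tilde k,\tilde d}(0)\lesssim|\fc|q^{-k}$ and $K(0)\lesssim|\fc|$, so $\tilde D=0$ contributes $\lesssim q^{2d}$. Finally,
$$\sum_{b\in V_d}|c_\fn(b^2-A)|\le\sum_{\ff\mid\fn}\rho_\ff(A)\big(|\ff|+q^{d+1}\big)\lesssim|\fn|+q^d.$$
Together with \eqref{eq:qd}, these three bounds prove \eqref{eq:U}.
\end{proof}

\section{Estimating the Remainder over Large Fields}

Assume that $q\ge5$ and $h\ge1$. We now regard the $V_j$ as affine spaces, with $A\in V_n$, $Q\in V_{n+1-h}$ and $B\in V_{h-1}$. For a geometric point $y$ of $\PP^1$ put $e_y=\ord_yQ$, so that $e_\infty\ge1$. Let $\xi$ be the local coordinate $x-y$ or $1/x$. A prime denotes $d/d\xi$.

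Let $\cA$ be the variety of monic $A$ of degree $n$ coprime to $Q$. For $A\in\cA$, a point $(t:B)\in\PP^h$ determines the nonzero form $D=tA+QB$, up to a scalar. The progression is the chart $t=1$. At each zero $y$ of $D$ put $o_y=\ord_yD$, and define a power series $F_y$ and an integer $\kappa_y\ge0$ by
\begin{align*}
F_y&=D,&\kappa_y&=\min\big(o_y,\ \ord_yF_y'\big)&&\text{if }e_y=0,\\
F_y&=D/A,&\kappa_y&=\min\big(o_y,\ \ord_y(\xi F_y')-e_y\big)&&\text{if }e_y>0.
\end{align*}
The second case occurs only when $t=0$. We call $(t:B)$ \emph{regular} for $A$ if $\sum_y\kappa_y\le h$.

\begin{prop}\label{prop:geom}
Let $\sigma\ge0$ be an integer such that, for every $A\in\cA(\overline\F_q)$, the irregular points form a set of dimension at most $\sigma$. Then $\Delta(I)\ll2^{31g}q^{(h+\sigma+1)/2}$, with an absolute constant.
\end{prop}

\subsection{The irregular points}

\begin{lem}\label{lem:dim}
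One may take $\sigma\le h/p+\nu+2$. If $p\nmid e_y$ at every finite zero $y$ of $Q$, one may also take $\sigma\le h/2+2$.
\end{lem}

\begin{proof}
The irregular set is constructible. Cover it by finitely many irreducible locally closed subsets $Z$, on each of which either $t=1$, or $t=0$ and a fixed coefficient of $B$ is $1$. Let $\mathbb K$ be the function field of $Z$. Let $B\in V_{h-1}(\mathbb K)$ be the generic point, which is again irregular.

The derivations $\partial$ of $\mathbb K/\overline\F_q$ form a space of dimension $\dim Z$, and $\partial$ is determined by $\beta=\partial B$. Note that $\partial D=Q\beta$. At each zero $y$ of $D$ we find linear conditions on $\beta\bmod\xi^{\kappa_y}$.
\begin{itemize}
\item Suppose $e_y=0$ and $p\nmid o_y$. Then $y$ is separable over $\mathbb K$, so $\partial$ extends to $\mathbb K(y)$. Hence $\ord_y\beta\ge o_y-1=\kappa_y$.
\item Suppose $e_y=0$ and $p\mid o_y$, so that $\kappa_y=o_y$. Then $D'/D$ has no pole at $y$, and therefore neither has $\partial(D'/D)=(Q\beta/D)'$. So only exponents divisible by $p$ occur in the polar part of $Q\beta/D$.
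\item Suppose $e_y>0$. Below $e_y+\kappa_y$, the series $F_y$ contains only exponents divisible by $p$, and it contains none if $p\nmid o_y$. The same then holds for $\partial F_y=Q\beta/A$.
\end{itemize}

Choose integers $0\le\kappa_y'\le\kappa_y$ with sum $h$, such that $\kappa_y'\in\{0,\kappa_y\}$ for all $y$ but one. A form $\beta\in V_{h-1}$ is determined by its residues modulo the $\xi^{\kappa_y'}$. By the conditions above, the residues at $y$ span a space of dimension at most $\lceil\kappa_y'/p\rceil$. This improves to $\kappa_y'/p$, except at the one truncated point and at the points with $e_y\ge2$ and $p\mid o_y$. Apart from $\infty$, there are at most $\nu$ points of the latter kind. Hence $\dim Z\le h/p+\nu+2$.

If $p\nmid e_y$, then at most half of the integers in $[e_y,e_y+\kappa_y')$ are divisible by $p$. This gives the second bound, the only exceptional points being $\infty$ and the truncated one.
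\end{proof}

\subsection{Local triviality at regular points}
Let $0\le k\le g$. For $f\in V_k$ let $f_\infty$ be the coefficient of $x^k$, and put
$$\Theta(A,t,B,f)=\Res(f,D)\disc(D)^2\,t^{k+2}f_\infty^{\,n},\qquad D=tA+QB.$$

\begin{lem}\label{lem:triv}
Let $(t_0:B_0)$ be regular for $A_0$, and let $f_0\ne0$. On an \'etale neighbourhood of $(A_0,t_0,B_0,f_0)$ there are a unit $v$ and an \'etale map $(A,t,B,f)\mapsto(A,t,\tilde B,\tilde f)$ such that
\begin{equation}\label{eq:triv}
\Theta(A,t,B,f)=v^2\,\Theta(A_0,t,\tilde B,\tilde f).
\end{equation}
\end{lem}

\begin{proof}
Let $\cO$ be the completed local ring at the given point, over $\overline\F_q$. Let $\fa$ be the ideal generated by the coefficients of $A-A_0$. Let $y$ run over the zeros of $t_0A_0+QB_0$, and regard $F_y$ as an element of $\cO[[\xi]]$. Given $\tilde B$, form $\tilde D$ and $\tilde F_y$ from $(A_0,t,\tilde B)$. Put $i_y=\min(e_y,1)$. We first solve
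\begin{equation}\label{eq:contact}
F_y=u_y\cdot(\tilde F_y\circ\varphi_y)\quad\text{for all }y,
\end{equation}
with
$$\tilde B\equiv B\bmod\fa,\qquad\varphi_y\in\xi+\fa\xi^{i_y}\cO[[\xi]],\qquad u_y\in1+\fa\xi^{e_y}\cO[[\xi]].$$
For any such data the two sides of \eqref{eq:contact} agree modulo $\fa$. They also agree modulo $\xi^{e_y}$, since both are congruent to $t$ when $e_y>0$.

Consider the $\cO$-linear map
$$V_{h-1}(\cO)\longrightarrow\bigoplus_y\xi^{e_y}\cO[[\xi]]\big/\big(\xi^{e_y}F_y,\ \xi^{i_y}F_y'\big),$$
which sends $\beta$ to $Q\beta$ where $e_y=0$, and to $Q\beta/A$ where $e_y>0$. The target is finite over $\cO$, by Weierstrass preparation. Modulo the maximal ideal, the map is reduction of $\beta$ modulo the $\xi^{\kappa_y}$. That is onto, because $\sum\kappa_y\le h$. By Nakayama's lemma the map itself is onto.

Suppose that \eqref{eq:contact} holds modulo $\fa^j$, with $j\ge1$. Add $\beta$, $\xi^{i_y}\phi_y$ and $\xi^{e_y}\omega_y$ to $\tilde B$, $\varphi_y$ and $u_y$, where $\beta,\phi_y,\omega_y$ have coefficients in $\fa^j$. Modulo $\fa^{j+1}$, the right side changes by the sum of $Q\beta$ (or $Q\beta/A$) and $\phi_y\xi^{i_y}F_y'+\omega_y\xi^{e_y}F_y$. By the surjectivity just proved, we can make \eqref{eq:contact} hold modulo $\fa^{j+1}$. Passing to the limit solves \eqref{eq:contact}.

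Put $\varphi_y=\xi$ at all other points. Up to a unit, $f$ is the product of its Weierstrass polynomials at the zeros of $f_0$. Transporting each of them by $\varphi_y$ gives a form $\tilde f\equiv f\bmod\fa$ such that $\tilde f\circ\varphi_y$ is a unit multiple of $f$ at every $y$. The elements $\Res(f,D)$, $\disc(D)$ and $f_\infty$ generate the Fitting ideals over $\cO$ of
$$\bigoplus_y\cO[[\xi]]/(f,D),\qquad\bigoplus_y\cO[[\xi]]/(D,D'),\qquad\cO[[\xi]]/(f,\xi)\ \text{ at }\infty.$$
The $\varphi_y$ identify these modules with the corresponding ones for $\tilde f$ and $\tilde D$. For the third we use that $\varphi_\infty$ preserves the ideal $(\xi)$. Every unit of $\cO$ is a square, so \eqref{eq:triv} holds in $\cO$.

Now \eqref{eq:triv} is a polynomial equation in $(\tilde B,\tilde f,v)$. By Artin approximation \cite[Theorem 1.10]{Ar}, it has a solution on an \'etale neighbourhood which agrees with ours modulo the square of the maximal ideal. The resulting map has unipotent differential, so it is \'etale near the point.
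\end{proof}

\subsection{Cohomology in high degree}
Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Put $w=h+\sigma+1$. For $A\in\cA(\F_{q^r})$, let $S_r(A)$ and $M_r(A)$ denote $S(I)$ and $M(I)$ computed over $\F_{q^r}$. We call a family of functions $\phi_r$ on the sets $\cA(\F_{q^r})$ \emph{lisse} if it is a fixed complex linear combination of trace functions of mixed lisse sheaves on $\cA$. The symbol $O^*$ denotes a bound whose constant is independent of $r$ and $A$, but may depend on everything else.

\begin{lem}\label{lem:lisse}
There is a lisse family $\phi_r$ with $S_r(A)=\phi_r(A)+O^*(q^{rw/2})$.
\end{lem}

\begin{proof}
For monic $f$, $\chi_D(f)$ is the quadratic character of $\Res(f,D)$. Take the corresponding Kummer sheaf on the open set where $t=1$, $f_\infty=1$ and $\Theta\ne0$. Let $\mathcal F$ be its extension by zero to $\cA\times\PP^h\times\PP^k$. In homogeneous coordinates, $\mathcal F$ is the quadratic Kummer sheaf of $\Theta$.

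By Lemma \ref{lem:triv}, above a regular point $\mathcal F$ is locally, in the smooth topology, pulled back from the fibre over $A_0$. It is therefore universally locally acyclic over $\cA$ there \cite[Corollaire 2.16]{D1}. Since $\PP^k$ is proper, the derived direct image of $\mathcal F$ on $\cA\times\PP^h$ has the same property near every regular point.

The stalks of this direct image vanish unless $t\ne0$ and $D$ is square-free. In that case, ordering the roots of $f$ exhibits the stalk as a direct summand of $H_c^*(\mathbb A^1,\mathcal L_D)^{\otimes k}$, where $\mathcal L_D$ is the quadratic Kummer sheaf of $D(x)$. Only $H^1_c(\mathbb A^1,\mathcal L_D)$ can be nonzero. So the direct image is $\mathcal K_k[-k]$ for a single sheaf $\mathcal K_k$, which is mixed of weights at most $k$ by \cite{D2}.

Let $\pi:\cA\times\PP^h\to\cA$ be the projection. Let $\Sigma$ be the complement of the largest open set on which $\mathcal K_k$ is universally locally acyclic over $\cA$. The fibres of $\Sigma$ over closed points have dimension at most $\sigma$, and hence so do all its fibres. Pull back to any strictly henselian trait over $\cA$. As $\mathcal K_k$ is a sheaf, the vanishing cycles of $\mathcal K_k[h]$ lie in perverse degrees $\le0$ \cite[Corollaire 4.6]{Il}. They are supported on $\Sigma$, so their hypercohomology vanishes in degrees above $\sigma$ \cite[\S4.2]{BBD}. By the long exact sequence of vanishing cycles, all specialization maps of $R^j\pi_*\mathcal K_k$ are bijective for $j>w$. These sheaves are therefore lisse.

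By the functional equation, $L(\frac12,\chi_D)$ is the sum of $q^{-k/2}\sum_{f\in\M_k}\chi_D(f)$ over $k\le g$, plus the same sum over $k<g$. The trace formula thus expresses $S_r$ through the sheaves $R^j\pi_*\mathcal K_k(k/2)$. These are mixed of weights at most $j$, by \cite{D2}. The ones with $j>w$ give $\phi_r$, and the others give $O^*(q^{rw/2})$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\phi_r$ is lisse and $\Av|\phi_r|^2=O^*(q^{rw})$, then $\phi_r(A)=O^*(q^{rw/2})$.
\end{lem}

\begin{proof}
Write $\phi_r$ as a combination, with nonzero coefficients $b_i$, of the trace functions of pairwise non-isomorphic irreducible lisse sheaves $\mathcal G_i$. These are pure \cite{D2}. Let $w'$ be the largest of their weights. It suffices to show that $w'\le w$.

Suppose that $\mathcal G_i$ and $\mathcal G_j$ have weight $w'$. By \cite{D2}, the quantity $q^{-rw'}\Av(\operatorname{tr}\mathcal G_i\,\overline{\operatorname{tr}\mathcal G_j})$ differs by $o(1)$ from the trace of $\mathrm{Frob}_q^r$ on the geometric coinvariants of $\mathcal G_i\otimes\mathcal G_j^\vee$. This tensor product is semisimple of weight $0$. So the Ces\`aro mean of the trace over $r$ is $\dim\operatorname{Hom}(\mathcal G_j,\mathcal G_i)$, which is $1$ for $i=j$ and $0$ otherwise. Hence the Ces\`aro mean of $q^{-rw'}\Av|\phi_r|^2$ is $\sum|b_i|^2>0$, the sum being over the $\mathcal G_i$ of weight $w'$. This forces $w'\le w$.
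\end{proof}

\subsection{Dependence on the constant field}

\begin{lem}\label{lem:series}
There is a lisse family
$$M_r^\flat(A)=\sum_{0\le j<2h-w}\psi_j\,q^{r(h-j/2)}$$
with $M_r-M_r^\flat\ll n6^nq^{rw/2}$, the constant being absolute. The $\psi_j$ depend on $r$ and $A$ only through the degrees of the primes $P\mid Q$ over $\F_{q^r}$ and the signs $\chi_A(P)$.
\end{lem}

\begin{proof}
Put $v=q^{-r/2}$. The number of primes of degree $i$ is $\pi_i(v)=\frac1i\sum_{j\mid i}\mu(i/j)v^{-2j}$. With $E_i=1-2z^iv^{4i}+z^{2i}v^{6i}$, formula \eqref{eq:R} reads
$$R(z)=\prod_{P\mid Q}\frac{1+\chi_A(P)(zv)^{\deg P}}{E_{\deg P}}\ \exp\Big(\sum_{i\ge1}\pi_i(v)\log E_i\Big).$$
Treat $v$ as a complex variable. For $|v|\le\frac12$ and $|z|\le2$, the $i$th term of the sum is holomorphic and $O(2^{-i})$, and each factor with $P\mid Q$ is less than $3$ in absolute value. By Lemma \ref{lem:R} and Cauchy's estimate, $M_r=q^{rh}\sum_{j\ge0}\psi_jv^j$ with $\psi_j\ll n3^n2^j$. Since $q\ge5$ and $2h-w\le n$, the tail of this series satisfies the stated bound.

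Adjoining the finite zeros $y$ of $Q$ and the $\sqrt{A(y)}$ gives a finite \'etale Galois cover of $\cA$. Each $\psi_j$ is a function of the Frobenius class of $A$ in this cover. It is therefore a linear combination of characters of the Galois group, and $M^\flat_r$ is lisse.
\end{proof}

\begin{lem}\label{lem:betti}
For $A\in\cA(\F_q)$ there are complex numbers $\alpha_i$ and integers $m_i$, with $\sum|m_i|\ll2^{31g}$, such that $S_r(A)=\sum m_i\alpha_i^r$ for all $r\ge1$.
\end{lem}

\begin{proof}
Let $Z_k$ be the variety defined by
$$b^2+ff^*=D,\qquad UD+VD'=1,\qquad\text{where }D=A+QB.$$
Here $f$ and $f^*$ are monic of degrees $k$ and $n-k$, and $B,b,U,V$ have degrees less than $h,k,n-1,n$ respectively. The pair $(U,V)$ exists exactly when $D$ is square-free, and it is then unique. Also $\Gamma_k=\sum_{f\in\M_k}\rho_f-q\sum_{f\in\M_{k-1}}\rho_f$. So Lemma \ref{lem:E} gives, with $Z_{-1}=\emptyset$,
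$$S_r(A)=\sum_{k=0}^g(g+1-k)q^{-rk/2}\big(\#Z_k(\F_{q^r})-q^r\#Z_{k-1}(\F_{q^r})\big).$$
By Katz \cite[Theorem 12]{K}, the compactly supported Betti numbers of a variety defined by $N'$ equations of degree at most $2$ in $N$ variables have sum at most $3\cdot4^{N+N'}$. For $Z_k$ we have $N=h+k+3n-1$ and $N'=3n-1$, so $N+N'\le15g+5$. The trace formula gives the lemma, with $\sum|m_i|\ll n^22^{30g}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
The constant in \eqref{eq:var} does not depend on the field. Applying it over $\F_{q^r}$ with $\eps=1/n$ gives $\Av|S_r-M_r|^2=O^*(q^{r(h+1)})$. By Lemmas \ref{lem:lisse} and \ref{lem:series}, the lisse family $\phi_r-M_r^\flat$ has mean square $O^*(q^{rw})$. Lemma \ref{lem:rigid} then shows that
$$S_r(A)-M_r^\flat(A)=O^*(q^{rw/2}).$$

Fix $A\in\cA(\F_q)$, and let $r=1+2\,n!\,s$ with $s\ge0$. For these $r$ the primes of $Q$ remain prime and the signs $\chi_A(P)$ do not change. So the $\psi_j$ are independent of $s$. The function
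$$\sum_{|\alpha_i|>q^{w/2}}m_i\alpha_i^r-M_r^\flat(A)$$
is a linear combination of exponentials in $s$, each growing faster than $q^{rw/2}$, and yet it is $O^*(q^{rw/2})$. Hence it vanishes identically. Taking $s=0$, we get
$$|\Delta(I)|\le\sum_i|m_i|q^{w/2}+|M_1(A)-M_1^\flat(A)|\ll2^{31g}q^{w/2}.\qedhere$$
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $H<X^{1/3}$, the bound $\Delta(I)\ll HX^\eps$, which follows from Lemma \ref{lem:E}, is enough. Otherwise, Propositions \ref{prop:main} and \ref{prop:point} and Lemma \ref{lem:tail} give
$$\Delta(I)\ll X^\eps\big(Y(X/H)^{1/2}+H/Y+X^{1/3}\big)$$
for $1\le Y\le H^{1/2}$. Take $Y=H^{3/4}X^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The upper bound is part of Proposition \ref{prop:var}. For the lower bound, let $j$ be the odd member of $\{h+1,h+2\}$. Let $P$ run over the primes of degree $j$, and $r$ over $\F_q^*$. The functions $e(rA/P)$ of $A\in\M_n$ are orthonormal, have mean zero, and are constant on each interval $I(A,1,h)$. Since $M(I)$ does not depend on $A$,
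$$b(P,r):=\Av\big(\Delta(I)e(rA/P)\big)=\frac HX\sum_{D\in\mathcal H_{2g+1,q}}L(\tfrac12,\chi_D)e(rD/P).$$

Let $r$ be a non-square in $\F_q$, and hence a non-square modulo $P$. In $b(P,1)-b(P,r)$ the terms with $P\mid D$ cancel. To the other classes $I(A,P,n-j)$ we apply Theorem \ref{thm:1}. By Lemma \ref{lem:R}, their main terms have the form $X|P|^{-1}(\alpha_P+\beta_P\chi_A(P))$ with $\beta_P\gg g|P|^{-1/2}$. Summing over $A\bmod P$ removes $\alpha_P$ and multiplies $\beta_P$ by twice a Gauss sum. Thus
$$|b(P,1)-b(P,r)|=2H\beta_P|P|^{-1/2}+O\big(H^{7/4}X^{-1/2+\eps}\big)\gg_qg,$$
because $H\le X^{1/4}$. There are $\gg H/h$ primes $P$. Bessel's inequality gives $\Av|\Delta(I)|^2\gg_qg^2H/h\gg H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $q=3$ or $h=0$, the trivial bound $\Delta(I)\ll n2^nH$ suffices. Otherwise \eqref{eq:big1} and \eqref{eq:big2} follow from Proposition \ref{prop:geom} and Lemma \ref{lem:dim}. For \eqref{eq:sqrt}, note that $2^{31g}\le X^{\eps/2}$ and $q^{\nu/2}H^{1/(2p)}\le X^{1/p}\le X^{\eps/2}$.
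\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
We have $C_I(1)\gg X^{-\eps}$ and $\sum_{P\mid Q}|P|^{-1/2}\deg P=o(n)$. So the expression in braces in $M(I)$ is asymptotic to $\log_qX$, and it suffices to save a power of $H$ in $\Delta(I)$. In case (1), Theorem \ref{thm:1} does so. In cases (2) and (3), Theorem \ref{thm:3} gives $\Delta(I)\ll_q2^{31g}H^{3/4}$, and $2^{31g}\le H^{31/128}$.
\end{proof}

\end{document}
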